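\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tg}{\widetilde{\g}}
\newcommand{\hg}{\widehat{\g}}
\newcommand{\tih}{\widetilde{\h}}
\newcommand{\hh}{\widehat{\h}}
\newcommand{\tn}{\widetilde{\n}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\pl}{\boldsymbol{\lambda}}
\newcommand{\pa}{\mathbf a}
\DeclareMathOperator{\Hom}{Hom}
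\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}

\title[Locally finite modules over affine algebras]
{A short proof of the classification of locally finite irreducible
modules over untwisted affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Guo--Zhao classification of the
irreducible modules over an untwisted affine Kac-Moody algebra
$\widetilde{\mathfrak g}$ on which all positive root vectors act
locally finitely. The proof needs neither the Mazorchuk--Zhao
characterization of highest weight modules nor the Shapovalov
determinant on which that characterization rests. It works at every
level. Away from the critical level it gives exactly the four known
families. At the critical level it gives a fifth family as well, and we
show by an example that this family cannot be omitted. The same method
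determines the isomorphisms between the induced modules in the list.
\end{abstract}

\maketitle

\section{Introduction}

Highest weight modules and Whittaker modules are the basic examples of
representations on which the positive part of a Kac-Moody algebra acts
locally finitely. For a finite dimensional simple Lie algebra $\g$,
Lie's theorem provides an eigenvector of the positive part in every
nonzero representation of this kind. For the untwisted affine algebra
$\tg$ this fails, because its positive part $\tn_+$ has $\g$ as a
quotient.

The finite dimensional modules responsible for the failure are the
evaluation modules over $\hg=[\tg,\tg]$, studied by Chari and Pressley
\cite{CP1}. These authors proved in \cite{CP2} that the tensor product
of an irreducible finite dimensional evaluation module and an
irreducible integrable highest weight module is irreducible. Li
\cite{Li} extended this to smooth modules. Modules on which positive
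root vectors are locally nilpotent were treated by Mazorchuk and Zhao
\cite{MZ}, and Whittaker modules of type $A_1^{(1)}$ by Adamovi\'c,
L\"u and Zhao \cite{ALZ}.

Guo and Zhao \cite[Theorem 5.3]{GZ} classified the irreducible
$\tg$-modules $V$ on which all root vectors in $\tn_+$ are locally
finite. Their list has four families: highest weight modules, Whittaker
modules, and two families of induced modules $(E\ot L)[d]$. Here $E$ is
a nontrivial finite dimensional irreducible evaluation module, and $L$
is an irreducible $\hg$-module which is either a highest weight module
or a Whittaker module. Theirs is the only proof we know of.

The purpose of this paper is to give a simpler one. We keep the first
step of \cite{GZ}, which finds a finite dimensional $\tn_+$-submodule
of $V$. After that there are three main changes.
\begin{itemize}
\item We find $L$ directly, as a submodule of $\Hom_\C(E,V)$. The
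isomorphism $(E\ot L)[d]\to V$ is then given by applying linear maps to
vectors. This use of the usual adjunction removes the universal modules
induced from $\tn_+$ and their identification in
\cite[Lemma 5.1]{GZ}.
\item A polynomial with one simple zero and otherwise double zeros at
the evaluation points lowers the degree in $d$ by exactly one. This
replaces the double induction in \cite[Theorem 3.4]{GZ}.
\item A vector killed by $\tn_+$ satisfies a quadratic equation coming
from the Sugawara operator. Two finite differences of this equation
lead to a weight vector. This replaces \cite[Lemma 5.2]{GZ}, together
with \cite[Theorem 1]{MZ} and the Shapovalov determinant used to prove
it.
\end{itemize}

The statement itself needs a correction at the critical level. There
$\tg$ has irreducible modules which contain a nonzero vector killed by
$\tn_+$ but no eigenvector of the derivation $d$. They satisfy the
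hypothesis and lie in none of the four families. Also, an irreducible
highest weight $\hg$-module of critical level is not determined by its
highest weight, and all such modules must be allowed as $L$. We prove
the corrected theorem under the original hypothesis. At every other
level it is the theorem of \cite{GZ} unchanged. Our statement numbers
and comments refer to the arXiv versions of \cite{GZ} and \cite{MZ}. The
separate problem on tensor products with loop modules in
\cite[Sect.7]{GZ} is not considered here.

Sect.2 fixes notation and lists the textbook facts that we use. In
Sect.3 we prove the irreducibility criterion for $(E\ot L)[d]$. In
Sect.4 we attach an evaluation module to each locally finite module.
The classification is Theorem \ref{main} in Sect.5. Isomorphisms are
determined in Sect.6, and the examples of critical level are given in
Sect.7. The proof of Theorem \ref{main} does not use the last two
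sections.

We work over $\C$. The symbol $\N$ stands for the positive integers,
and $U(\GG)$ for the enveloping algebra of a Lie algebra $\GG$.

\section{Notation}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite dimensional simple Lie
algebra with root system $\Delta$, root lattice $Q$, half sum of
positive roots $\rho$ and dual Coxeter number $h^\vee$. We normalize
the invariant form $(\cdot|\cdot)$ so that long roots have square
length $2$. It is positive definite on $Q$. Choose
$x_\alpha\in\g_\alpha$ for $\alpha\in\Delta$ with
$(x_\alpha|x_{-\alpha})=1$. Write $x(n)=x\ot t^n$ and $x=x(0)$, and set
$$\hg=(\g\ot\C[t^{\pm1}])\oplus\C K,\qquad \tg=\hg\oplus\C d,$$
where $K$ is central and
$$[x(n),y(k)]=[x,y](n+k)+n\delta_{n+k,0}(x|y)K,\qquad [d,x(n)]=nx(n).$$
(The Killing form, used in \cite{GZ}, gives the same algebra with $K$
rescaled.) We need the subalgebras $\hh=\h\oplus\C K$,
$\tih=\hh\oplus\C d$,
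$$\tn_\pm=\n_\pm\oplus(\g\ot t^{\pm1}\C[t^{\pm}]),\qquad
\hg_{\ge N}=\g\ot t^N\C[t]\quad(N\in\N),$$
where $t^+=t$ and $t^-=t^{-1}$. Let $(\GG,\HH)$ be $(\hg,\hh)$ or
$(\tg,\tih)$. For a $\GG$-module $V$ put
$$V^+=\{v\in V\mid\tn_+v=0\},\qquad V^N=\{v\in V\mid\hg_{\ge N}v=0\}.$$
If $K$ acts by a scalar, this scalar is the \emph{level} of $V$. The
level $-h^\vee$ is called \emph{critical}. For a $\hg$-module $M$ we
write $M[d]=U(\tg)\ot_{U(\hg)}M=\bigoplus_{j\ge0}d^jM$. The
\emph{degree} of an element of $M[d]$ is its degree in $d$.

\begin{defn}
Let $\eta:\tn_+\to\C$ be a Lie algebra homomorphism. An
\emph{$\eta$-vector} is a vector $v\ne0$ with $xv=\eta(x)v$ for all
$x\in\tn_+$. A \emph{Whittaker module} over $\GG$ is a module generated
by an $\eta$-vector with $\eta\neq0$. A \emph{highest weight module}
over $\GG$ is a module $V$ generated by a common eigenvector of $\HH$
lying in $V^+$.
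\end{defn}

The Verma module over $\hg$ with highest weight $\gamma\in\hh^*$ is
denoted by $\hM(\gamma)$.

The vectors in $\bigcup_NV^N$ are called \emph{smooth}. They form a
submodule, since $x(n)V^N\subseteq V^{N+|n|}$ and $dV^N\subseteq V^N$.
The module $V$ is \emph{smooth} if all its vectors are. Every $\eta$
vanishes on $\hg_{\ge2}\subseteq[\tn_+,\tn_+]$, so a module generated
by an $\eta$-vector is smooth.

Let $\pa=(a_1,\dots,a_m)$ consist of distinct nonzero complex numbers,
and let $\pl=(\lambda_1,\dots,\lambda_m)\in(\h^*)^m$. Let
$V(\lambda_i)$ be the irreducible $\g$-module of highest weight
$\lambda_i$. The \emph{evaluation module} $E=E(\pl,\pa)$ is the
irreducible $\g^m$-module $V(\lambda_1)\ot\dots\ot V(\lambda_m)$,
pulled back to $\hg$ along
\begin{equation}\label{ev}
\hg\to\g^m,\qquad x\ot p\mapsto(p(a_1)x,\dots,p(a_m)x),\qquad K\mapsto0.
\end{equation}
We always delete trivial factors, so that every $\lambda_i$ is nonzero.
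The case $m=0$ is the trivial module. The module $E$ is finite
dimensional exactly when all $\lambda_i$ are dominant integral. By
interpolation, \eqref{ev} maps each $\hg_{\ge N}$ onto $\g^m$. Hence
$E$ is irreducible over $\hg_{\ge N}$.

Besides the PBW theorem we use three standard facts.

\smallskip\noindent\textbf{Schur's lemma and density}
\cite[0.5.2]{W}, \cite{Ja}. Let $X$ be an irreducible module of at most
countable dimension over an associative $\C$-algebra. Then every
endomorphism of $X$ is a scalar. Moreover, finitely many linearly
independent vectors of $X$ can be sent to arbitrarily prescribed
vectors by one element of the algebra.

\smallskip\noindent\textbf{Solvable ideals}
\cite[Proposition 19.1]{Hu}. A solvable ideal of a Lie algebra acts by
scalars on every finite dimensional irreducible module.

\smallskip\noindent\textbf{Sugawara operators} \cite[\S12.8]{K}. Let
$\{b_i\}$ and $\{b^i\}$ be dual bases of $\g$. On a smooth module the
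operators
$$T_0=\sum_ib_ib^i+2\sum_{n\ge1}\sum_ib_i(-n)b^i(n),\qquad
T_{-1}=2\sum_{n\ge0}\sum_ib_i(-n-1)b^i(n)$$
satisfy
\begin{equation}\label{sug}
[T_j,x(n)]=-2n(K+h^\vee)x(n+j),\qquad[d,T_j]=jT_j.
\end{equation}
The sums are finite on each vector, so $T_j$ preserves all submodules.
On $V^+$ the operator $T_0$ reduces to the Casimir element of $\g$. It
therefore acts there as the element of $U(\h)$ given by the polynomial
$\mu\mapsto(\mu+2\rho|\mu)$ on $\h^*$.

\section{Irreducibility of the induced modules}

In this section $E=E(\pl,\pa)$ is a nontrivial evaluation module and
$L$ is a smooth $\hg$-module.

\begin{lem}\label{lower}
Let $w=\sum_{j=0}^nd^jw_j\in(E\ot L)[d]$, where $n\ge1$, $w_n\ne0$ and
all $w_j\in E\ot L^N$. Suppose that $p\in t^N\C[t]$ has a simple zero
at $a_1$ and multiple zeros at $a_2,\dots,a_m$. Then, for some
$x\in\g$, the vector $(x\ot p)w$ is nonzero of degree $n-1$.
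\end{lem}

\begin{proof}
Write $Dp=tp'$. From $x(k)d^j=(d-k)^jx(k)$ we get
$$(x\ot p)d^j=\sum_{i=0}^j(-1)^i\binom ji d^{j-i}(x\ot D^ip).$$
On $E\ot L^N$ the element $x\ot p$ acts as zero, and $x\ot Dp$ acts as
$a_1p'(a_1)x^{(1)}$, where $x^{(1)}$ is the action of $x$ on the factor
$V(\lambda_1)$. Therefore
$$(x\ot p)w=-na_1p'(a_1)\,d^{n-1}x^{(1)}w_n+\text{terms of lower degree}.$$
Since $V(\lambda_1)$ has no nonzero $\g$-invariant vector,
$x^{(1)}w_n\ne0$ for some $x$.
\end{proof}

The next result is contained in \cite[Theorem 3.4]{GZ}. The density
step in its proof is that of \cite[Theorem 3.3]{GZ}; compare also
\cite{CP2,Li}.

\begin{thm}\label{sub}
Every nonzero $\tg$-submodule $W$ of $(E\ot L)[d]$ contains $E\ot u$
for some nonzero $u\in L$. The $\tg$-module $(E\ot L)[d]$ is
irreducible if and only if $L$ is irreducible.
\end{thm}

\begin{proof}
By Lemma \ref{lower}, a nonzero $w\in W$ of least degree lies in
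$E\ot L$. Write $w=\sum_je_j\ot u_j$ with the $e_j$ linearly
independent, $u_1\ne0$, and all $u_j$ in some $L^N$. Then
$yw=\sum_jye_j\ot u_j$ for $y\in U(\hg_{\ge N})$. By density we can
make $ye_1$ arbitrary and $ye_j=0$ for $j>1$. Thus
$E\ot u_1\subseteq W$.

The space $\{u\in L\mid E\ot u\subseteq W\}$ is a $\hg$-submodule,
because $e\ot xu=x(e\ot u)-xe\ot u$. If $L$ is irreducible, this
submodule is $L$, and so $W=(E\ot L)[d]$. Conversely, a nonzero proper
submodule $L'$ of $L$ gives the nonzero proper submodule
$(E\ot L')[d]$.
\end{proof}

\section{Finite dimensional submodules of locally finite modules}

The first lemma is \cite[Theorem 4.1]{GZ}. The idea of starting from an
eigenvector of $\h\ot t$ comes from there and from
\cite[Sect.2.2]{MZ}.

\begin{lem}\label{finite}
Let $V\ne0$ be a $\tg$-module on which all root vectors in $\tn_+$ are
locally finite. Then $V$ has a finite dimensional irreducible
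$\tn_+$-submodule $S$ killed by $I=\g\ot f\C[t]$ for some nonzero
$f\in t\C[t]$.
\end{lem}

\begin{proof}
Choose $h\in\h$ with $\alpha(h)\neq0$ for all $\alpha\in\Delta$. The
root vector $h(1)$ has an eigenvector $v$, with eigenvalue $c$ say.
From $(h(1)-c)x_\alpha(k)v=\alpha(h)x_\alpha(k+1)v$ we obtain
$$(x_\alpha\ot p)v=p\Big(\frac{h(1)-c}{\alpha(h)}\Big)x_\alpha v,
\qquad p\in\C[t].$$
As $h(1)$ is locally finite, there is a nonzero $g\in t\C[t]$ with
$(x_\alpha\ot g\C[t])v=0$ for all $\alpha\in\Delta$. Put $f=g^2$. The
brackets $[x_\alpha,x_{-\alpha}]$ span $\h$, so $Iv=0$.

Now $I$ is an ideal of finite codimension in $\tn_+$. Choose root
vectors $y_1,\dots,y_s$ giving a basis of $\tn_+/I$. By the PBW theorem,
$$U(\tn_+)v=\C[y_1]\cdots\C[y_s]v.$$
This module is killed by $I$, and it is finite dimensional because each
$y_i$ is locally finite. Take for $S$ any irreducible submodule of it.
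\end{proof}

For $\hg$-modules $E$ and $V$, we give $\Hom_\C(E,V)$ the usual action
$$(x\varphi)(e)=x\varphi(e)-\varphi(xe),\qquad x\in\hg.$$

\begin{lem}\label{hom}
For $V$ as in Lemma \ref{finite}, there are a finite dimensional
evaluation module $E$ and a homomorphism $\eta:\tn_+\to\C$ such that
$\Hom_\C(E,V)$ contains an $\eta$-vector.
\end{lem}

\begin{proof}
Take $S$, $f$ and $I$ from Lemma \ref{finite}, and let $a_1,\dots,a_m$
be the distinct nonzero roots of $f$, where $m\ge0$. Let $J$ be the
kernel of the surjection $\tn_+\to\g^m$ given by \eqref{ev}. Evaluation
at $t=0$ maps $J$ to the nilpotent algebra $\n_+$. Its kernel is
$\g\ot f_0\C[t]$ with $f_0=t\prod_i(t-a_i)$, and this is nilpotent
modulo $I$ because $f$ divides a power of $f_0$. So $J/I$ is a solvable
ideal of $\tn_+/I$, and $J$ acts on $S$ by scalars.

Put $\eta(x)=\tr_S(x)/\dim S$ for $x\in\tn_+$. The operators
$x-\eta(x)$ define a new irreducible representation of $\tn_+$ on $S$,
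in which $J$ acts as zero. It is thus a finite dimensional irreducible
representation of $\g^m$, that is, the restriction to $\tn_+$ of an
evaluation module $E$. The inclusion $\iota:E=S\to V$ satisfies
$x\iota(e)-\iota(xe)=\eta(x)\iota(e)$, so $\iota$ is an $\eta$-vector.
\end{proof}

The last lemma is needed only for the converse in the classification.

\begin{lem}\label{converse}
In any $\tg$-module, the sum of all finite dimensional
$\tn_+$-submodules is a $\tg$-submodule.
\end{lem}

\begin{proof}
The algebra $\tg$ is the union of the subspaces
$\fp_N=(\g\ot t^{-N}\C[t])\oplus\C K\oplus\C d$. Each $\fp_N$ is stable
under $\operatorname{ad}\tn_+$ and contains $\tn_+$ with finite
codimension. Hence, if $F$ is a finite dimensional $\tn_+$-submodule,
so is $F+\fp_NF$.
\end{proof}

\section{The classification}

We first pass from vectors killed by $\tn_+$ to weight vectors. Maximal
annihilators and Schur's lemma were used for this purpose in
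\cite[Sect.3]{MZ}. The difference here is the use of the polynomial
$q$ below in place of the structure theory of Verma modules.

\begin{lem}\label{weight}
Let $V$ be an irreducible module over $\GG=\hg$ or $\tg$ with
$V^+\ne0$. Then $V^+$ contains a common eigenvector of $\hh$.
\end{lem}

\begin{proof}
The module $V$ is smooth, and $K$ acts on it by a scalar. Let the
abelian Lie algebra $\fs=\h\oplus\C T$ act on $V$, with $T$ acting as
$T_0$. View $R=U(\fs)$ as the ring of polynomials on
$\fs^*=\h^*\times\C$. Then $V^+$ is killed by
$$q(\mu,c)=(\mu+2\rho|\mu)-c.$$
Let $A$ be the image of $U(\GG)$ in $\End_\C V$. By \eqref{sug}, $A$ is
the sum of the spaces
$$A_\beta=\{y\in A\mid[s,y]=\beta(s)y\text{ for all }s\in\fs\},
\qquad\beta\in Q\times\C.$$
Writing $(\tau_\beta r)(\xi)=r(\xi-\beta)$, we have
\begin{equation}\label{shift}
(\tau_\beta r)\,y=y\,r,\qquad r\in R,\ y\in A_\beta.
\end{equation}

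Since $R$ is noetherian, among the ideals $\Ann_R(w)$ that contain $q$,
with $0\ne w\in V$, there is a maximal one $P$. Put
$X=\{w\in V\mid Pw=0\}$. This space is nonzero and stable under $R$ and
$A_0$. By maximality, every element of $R\setminus P$ acts injectively
on $X$.

Let $\beta=(\alpha,b)\in Q\times\C$ be nonzero. Then
$$(\tau_\beta-1)^2q=2(\alpha|\alpha)\ne0\ \text{ if }\alpha\ne0,\qquad
(\tau_\beta-1)q=b\ne0\ \text{ if }\alpha=0.$$
The ideal $P$ contains $q$ and no nonzero constant, so it is not stable
under $\tau_\beta$. Choose $r_\beta\in\tau_\beta(P)\setminus P$. This
element is injective on $X$, and it kills $A_\beta X$ by \eqref{shift}.

Now take $w,w'\in X$ with $w\ne0$. Since $V$ is irreducible, $w'$ is a
finite sum $\sum_\beta y_\beta w$ with $y_\beta\in A_\beta$. The vector
$w'-y_0w=\sum_{\beta\neq0}y_\beta w$ lies in $X$ and is killed by the
product of the corresponding $r_\beta$. Hence $w'=y_0w$. This shows
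that $X$ is an irreducible $A_0$-module.

As $\h$ commutes with $A_0$, it acts on $X$ by scalars, by Schur's
lemma. Therefore $\h$ is diagonalizable on $V=AX$, and hence on its
$\h$-stable subspace $V^+$.
\end{proof}

\begin{thm}\label{main}
Let $V$ be an irreducible $\tg$-module. All root vectors in $\tn_+$ are
locally finite on $V$ if and only if $V$ is isomorphic to one of the
following:
\begin{enumerate}
\item an irreducible highest weight $\tg$-module;
\item an irreducible Whittaker $\tg$-module;
\item $(E\ot L)[d]$, where $E$ is a nontrivial finite dimensional
evaluation module and $L$ is an irreducible highest weight
$\hg$-module;
\item $(E\ot L)[d]$, where $E$ is as in (3) and $L$ is an irreducible
Whittaker $\hg$-module;
\item (critical level only) an irreducible quotient of
$\hM(\gamma)[d]$, with $\gamma(K)=-h^\vee$, in which $d$ has no
eigenvector.
\end{enumerate}
All the modules listed are irreducible, and the whole algebra $\tn_+$
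acts locally finitely on them.
\end{thm}

\begin{proof}
The modules in (3) and (4) are irreducible by Theorem \ref{sub}. Each
listed module has a nonzero finite dimensional $\tn_+$-submodule, of
the form $\C v$ or $E\ot v$ with $v$ an $\eta$-vector. So $\tn_+$ is
locally finite on it by Lemma \ref{converse}.

Conversely, suppose that the root vectors in $\tn_+$ are locally finite
on $V$. Take $E$ and an $\eta$-vector $\iota\in\Hom_\C(E,V)$ from Lemma
\ref{hom}.

\smallskip\noindent\textbf{Case 1.} $E$ is nontrivial.
\smallskip

Let $L=U(\hg)\iota\subseteq\Hom_\C(E,V)$. This is a smooth
$\hg$-module. The $\hg$-homomorphism $e\ot\varphi\mapsto\varphi(e)$
from $E\ot L$ to $V$ extends to a $\tg$-homomorphism
$$\Phi:(E\ot L)[d]\longrightarrow V.$$
For every nonzero $\varphi\in L$ we have
$\Phi(E\ot\varphi)=\varphi(E)\ne0$. So $\Phi$ is injective by Theorem
\ref{sub}, and it is surjective because $V$ is irreducible. By Theorem
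\ref{sub} again, $L$ is irreducible. If $\eta\ne0$, we are in (4). If
$\eta=0$, Lemma \ref{weight} applied to $L$ shows that we are in (3).

\smallskip\noindent\textbf{Case 2.} $E$ is trivial.
\smallskip

Now $V$ itself contains an $\eta$-vector. If $\eta\ne0$, we are in (2).
If $\eta=0$, Lemma \ref{weight} gives $\gamma\in\hh^*$ such that the
weight space $V^+_\gamma$ of $V^+$ is nonzero. In particular, $V$ is a
quotient of $\hM(\gamma)[d]$.

Suppose that $d$ has an eigenvector. This vector generates $V$, so $d$
is diagonalizable on $V$, and hence on the $d$-stable subspace
$V^+_\gamma$. We are then in (1).

Suppose that $d$ has no eigenvector. By \eqref{sug} and Schur's lemma,
$T_0+2(\gamma(K)+h^\vee)d$ is a scalar on $V$. Since $T_0$ is a scalar
on $V^+_\gamma$, we must have $\gamma(K)=-h^\vee$. We are then in (5).
\end{proof}

\begin{rem}\label{noncritical}
Let $\gamma(K)\ne-h^\vee$. By \eqref{sug}, $\h$ and $T_0$ are
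simultaneously diagonalizable on $\hM(\gamma)$, and the line through
the generator is one of their joint eigenspaces. Every proper submodule
lies in the sum of the other eigenspaces. Hence $\hM(\gamma)$ has a
unique irreducible quotient $\widehat V(\gamma)$. At noncritical
levels, Theorem \ref{main} therefore gives precisely the list in
\cite[Theorem 5.3]{GZ}.
\end{rem}

\section{Isomorphisms between the induced modules}

The space $\Hom_\C(E,V)$ also recovers the data from the module. This
gives the criterion that follows from \cite[Lemmas 6.1 and 6.2]{GZ}.

\begin{thm}\label{iso}
Let $E,E'$ be nontrivial evaluation modules, and let $L,L'$ be
irreducible smooth $\hg$-modules. Then
$(E\ot L)[d]\cong(E'\ot L')[d]$ if and only if $E\cong E'$ and
$L\cong L'$.
\end{thm}

\begin{proof}
Put $V=(E\ot L)[d]$. It suffices to show that the module of smooth
vectors in $\Hom_\C(E',V)$ is isomorphic to $L$ if $E'\cong E$, and is
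zero otherwise. By Schur's lemma, this follows once we identify that
module with $\Hom_{\hg}(E',E)\ot L$. Here $\psi\ot u$ denotes the map
$e\mapsto\psi(e)\ot u$. It satisfies $x(\psi\ot u)=\psi\ot xu$, so it
is a smooth vector.

Conversely, let $\varphi$ be a smooth vector and fix $0\ne e\in E'$.
Choose $N$ so that $\varphi$ commutes with $\hg_{\ge N}$ and
$\varphi(e)\in\sum_jd^j(E\ot L^N)$. Let $p=t^N(t-a_1)\prod_a(t-a)^2$,
where $a_1$ is the first evaluation point of $E$ and $a$ runs over all
other evaluation points of $E$ or $E'$. Then $\g\ot p$ kills $e$, and
hence $\varphi(e)$. By Lemma \ref{lower}, $\varphi(e)$ is a finite sum
$\sum_je_j\ot u_j$ with linearly independent $u_j\in L^N$.

Since $E'=U(\hg_{\ge N})e$, it follows that
$\varphi=\sum_j\psi_j\ot u_j$ for linear maps $\psi_j:E'\to E$
commuting with $\hg_{\ge N}$. By interpolation, $\hg_{\ge N}$ and $\hg$
have the same image in $\End_\C(E\oplus E')$. So the $\psi_j$ are
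$\hg$-homomorphisms.
\end{proof}

\section{Modules of critical level}

We now show that family (5) is nonempty for every $\g$. The
construction rests on the familiar fact that the Sugawara operators
commute with $\hg$ at the critical level and can be specialized to
scalars. In \cite{ALZ} this was used to obtain irreducible Whittaker
modules of type $A_1^{(1)}$ with a free action of $d$. We apply the
same idea with $\eta=0$.

\begin{prop}\label{critical}
Let $\gamma\in\hh^*$ with $\gamma(K)=-h^\vee$, and let $c\in\C$. Then
$\hM(\gamma)$ has an irreducible quotient $L_c$ on which $T_{-1}$ acts
as $c$. If $c\ne0$, the $\tg$-module $L_c[d]$ is irreducible, and all
root vectors in $\tn_+$ are locally nilpotent on it. It belongs to
family (5) of Theorem \ref{main} and to none of the families (1)--(4).
\end{prop}

\begin{proof}
Let $v$ be the generator of $\hM(\gamma)$, and let $h_\gamma\in\h$
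correspond to $\gamma|_\h$ under the invariant form. By \eqref{sug},
$T_{-1}$ is an endomorphism of $\hM(\gamma)$. Its definition gives
$$T_{-1}v=yv,\qquad
y=2h_\gamma(-1)+2\sum_{\alpha>0}x_\alpha(-1)x_{-\alpha}\in U(\tn_-).$$
The element $y-c$ has PBW degree $2$, so it has no left inverse in
$U(\tn_-)$. Since $\hM(\gamma)$ is free over $U(\tn_-)$ on $v$, the
submodule $(T_{-1}-c)\hM(\gamma)=U(\tn_-)(y-c)v$ is proper. As
$\hM(\gamma)$ is cyclic, this submodule lies in a maximal one. Let
$L_c$ be the corresponding irreducible quotient.

Let $c\ne0$. The module $L_c[d]$ is generated by the image $\bar v$ of
$v$, so it is smooth. By \eqref{sug},
$$(T_{-1}-c)\,d^ju=c\big((d+1)^j-d^j\big)u,\qquad u\in L_c.$$
Thus $T_{-1}-c$ lowers every positive degree by exactly one. It follows
that every nonzero submodule meets $L_c$ nontrivially, so $L_c[d]$ is
irreducible. Since $d$ acts freely, $L_c[d]$ lies in (5) and not in
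(1).

Grade $U(\tg)$ by the height of roots. By the PBW theorem, homogeneous
elements of positive height kill $\bar v$. So every root vector in
$\tn_+$ is locally nilpotent on $L_c[d]=U(\tg)\bar v$, which excludes
(2). Finally, the modules in (3) and (4) are not smooth, by Lemma
\ref{lower}, whereas $L_c[d]$ is smooth.
\end{proof}

\begin{rem}
The modules $L_c$, $c\in\C$, have the same highest weight and are
pairwise nonisomorphic. By Theorem \ref{iso}, the modules
$(E\ot L_c)[d]$ are also pairwise nonisomorphic. This is why (3) must
allow every irreducible quotient of $\hM(\gamma)$.

Proposition \ref{critical} also shows that \cite[Theorem 1(ii)]{MZ},
which is used in \cite{GZ}, fails for $\tg$ at the critical level. The
last step of its proof chooses an integral combination of coroots on
which a given nonzero element of the affine root lattice does not
vanish. No such combination exists when that element is an imaginary
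root.
\end{rem}

Like the Whittaker modules in (2), the modules in (5) are described by
the existence of a special generator and not by explicit parameters. We
close with the corresponding question.

\smallskip\noindent\textbf{Problem.} For $\gamma(K)=-h^\vee$,
parametrize the irreducible quotients of $\hM(\gamma)[d]$ in which $d$
has no eigenvector.

\end{document}
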